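\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hive}{\mathcal{H}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\cvb}{\mathcal{C}_{\mathrm{vb}}}
\newcommand{\lExt}{\mathcal{E}xt}
\DeclareMathOperator{\Ext}{Ext}

\title[Honeycombs and cohomology tables]{Honeycombs and cones of\\ multigraded cohomology tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

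\begin{document}

\begin{abstract}
Over $\bp^1\times\bp^1$, we prove that every pointed rational polyhedral cone is a face of the cone of bigraded cohomology tables of vector bundles. It follows that the decomposition theorem of Eisenbud and Schreyer does not extend to this surface, whatever partial order is put on the extremal rays. We obtain the same conclusions for coherent sheaves on any smooth projective variety graded by at least two line bundles. The proof realizes convex piecewise linear functions as tables of sheaves on nodal curves, shows that these tables decompose only as the functions do, and passes to vector bundles through Gaeta resolutions.
\end{abstract}

\maketitle

\section{Introduction}

In their proof of the Boij--S\"oderberg conjectures \cite{BS08}, Eisenbud and Schreyer \cite{ES09} described the convex cone spanned by the cohomology tables of vector bundles on $\bp^n$. Its extremal rays come from the {\em supernatural} bundles. These rays carry a partial order, and every table is, in exactly one way, a positive combination of extremal tables forming a chain. The same holds for coherent sheaves if infinite series are allowed \cite{ES10a}.

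Whether this theory extends to gradings by several line bundles has been a basic question since then, see \cite{ES10b,ErmSam16}. The first case is $\bp^1\times\bp^1$. There, Eisenbud and Schreyer \cite{ES11} conjectured the existence of bundles with natural cohomology and prescribed Hilbert polynomial, a problem studied by Solis \cite{Sol17}. Eisenbud and Erman \cite[\S~11]{EisErm17} extended the pairing between Betti tables and cohomology tables to toric varieties, but the structure of the cone remained open even for $\bp^1\times\bp^1$. On the side of Betti tables, Boij and Fl{\o}ystad \cite{BoiFlo10} found the extremal rays of certain bigraded cones in two variables.

We answer the question negatively. On $\bp^1\times\bp^1$ there is no decomposition theorem of the above form, because the faces of the cone can be arbitrary.

\medskip

To state the results, we fix some notation. The ground field $k$ is algebraically closed and uncountable, of any characteristic. A {\em grading of rank $\rho$} on a smooth projective variety $X$ is a sequence $L_1,\dots,L_\rho$ of globally generated, numerically independent line bundles whose tensor product is ample. For a coherent sheaf $F$ and $t\in\Z^\rho$, write $F(t)=F\otimes L_1^{t_1}\otimes\cdots\otimes L_\rho^{t_\rho}$. The {\em cohomology table} of $F$ is
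\[
\gamma(F)=\big(h^i(F(t))\big)_{i\geqslant 0,\ t\in\Z^\rho}.
\]
Let $\cone(X)$ be the cone of finite non-negative rational combinations of these tables, and let $\cvb(X)$ be the subcone spanned by the tables of vector bundles. A subcone is a {\em face} if it contains both summands whenever it contains the sum of two elements of the ambient cone. We always grade $\bp^1\times\bp^1$ by $\oo(1,0)$ and $\oo(0,1)$.

\begin{thm}\label{thm:bundles}
Every pointed rational polyhedral cone is linearly isomorphic to a face of $\cvb(\bp^1\times\bp^1)$.
\end{thm}

For coherent sheaves, the variety can be arbitrary.

\begin{thm}\label{thm:sheaves}
Let $X$ be a smooth projective variety with a grading of rank $\rho\geqslant 2$. Every pointed rational polyhedral cone is linearly isomorphic to a face of $\cone(X)$.
\end{thm}

Choosing a face in which any two extremal rays are adjacent gives

\begin{cor}\label{cor:no-chains}
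Let $\cone$ be $\cvb(\bp^1\times\bp^1)$, or $\cone(X)$ for $X$ as in Theorem~\ref{thm:sheaves}. There is no partial order on the extremal rays of $\cone$ for which every element of $\cone$ is uniquely a sum of non-zero vectors on a chain of extremal rays.
\end{cor}

In particular, a product of projective spaces with its usual grading has such a decomposition theorem for coherent sheaves only when there is one factor. We do not determine all the inequalities that define $\cvb(\bp^1\times\bp^1)$. Theorem~\ref{thm:bundles} shows that any such description has to account for every pointed rational polyhedral cone.

The tables that we use come from {\em hives} (Definition~\ref{defn:hive}). These are convex piecewise linear functions on $\R^2$ whose corner loci are honeycombs, as in the work of Knutson and Tao \cite{KnuTao99}. Our existence theorem is the following.

\begin{thm}\label{thm:existence}
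Let $X$ be as in Theorem~\ref{thm:sheaves}. There is a linear map $\pi\colon\R^\rho\to\R^2$, with positive integer entries and with independent first two columns, that has the following property. For every hive $\varphi$, there are a sheaf $F$ on $X$ of dimension at most one and an integer $c>0$ such that
\[
h^0(F(t))=c\,\varphi(\pi(t))\qquad\text{for all } t\in\Z^\rho .
\]
\end{thm}

The main theorems follow from this in three steps. First, the hives with corner locus in a given honeycomb form a polyhedral cone, and this cone can be prescribed. Second, the function $t\mapsto h^0(F(t))$ satisfies two families of linear inequalities. After the honeycomb is dilated, enough of them are equalities to force every summand of the table to come from a hive on the same honeycomb. Third, on $\bp^1\times\bp^1$ we replace $F$ by a universal extension, which is locally free. A Gaeta resolution of its twisted dual shows that its whole table depends linearly on the table of $F$.

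\medskip

Hives are introduced in \S~\ref{sect:hives}, where the first step is carried out. We prove Theorem~\ref{thm:existence} in \S~\ref{sect:curves} and construct the vector bundles in \S~\ref{sect:bundles}. In \S~\ref{sect:faces}, we deduce Theorems~\ref{thm:bundles} and~\ref{thm:sheaves} and Corollary~\ref{cor:no-chains} from a rigidity statement, whose proof occupies \S~\ref{sect:rigidity}.

\section{Hives and honeycombs}\label{sect:hives}

We recall the correspondence between piecewise linear functions and weighted honeycombs, and use it to encode systems of linear equations. The correspondence is standard, see \cite{KnuTao99}. Our conventions differ from those of that paper: the functions are convex and are defined on the whole plane.

\subsection{Hives}
Use coordinates $(p,q)$ on $\R^2$, and triangulate the plane by the lines on which $p$, $q$ or $p+q$ is an integer. The edges of the triangulation are {\em vertical}, {\em horizontal} or {\em diagonal}, respectively. Let $\varphi$ be a continuous function that is affine on each triangle and rational on $\Z^2$. If an edge lies on the line $\lambda=c$, with $\lambda\in\{p,q,p+q\}$, then crossing it in the direction of increasing $\lambda$ adds a multiple of $\lambda-c$ to $\varphi$. The coefficient is the {\em weight} of the edge.

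For $(p,q)\in\Z^2$, set
\[
\xi(p,q)=\varphi(p+1,q)-\varphi(p,q),\qquad \eta(p,q)=\varphi(p,q+1)-\varphi(p,q).
\]
The diagonal edge from $(p+1,q)$ to $(p,q+1)$ has weight
\begin{equation}\label{eq:w}
w(p,q)=\xi(p,q+1)-\xi(p,q)=\eta(p+1,q)-\eta(p,q).
\end{equation}
The vertical edge above $(p,q)$ has weight $\xi(p,q)-\xi(p-1,q+1)$, and the horizontal edge to the right of $(p,q)$ has weight $\eta(p,q)-\eta(p+1,q-1)$.

\begin{defn}\label{defn:hive}
The function $\varphi$ is a {\em hive} if
\begin{enumerate}[(i)]
\item all weights are non-negative;
\item only finitely many diagonal edges have non-zero weight, and the other edges of non-zero weight lie on finitely many lines;
\item $\varphi(p,q)=0$ for $p,q\ll 0$.
\end{enumerate}
The union of the edges of non-zero weight is the {\em honeycomb} of $\varphi$.
\end{defn}

Condition (i) says that $\varphi$ is convex, or equivalently that
\begin{equation}\label{eq:rhombus}
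\begin{aligned}
\xi(p,q)&\leqslant\xi(p,q+1)\leqslant\xi(p+1,q),\\
\eta(p,q)&\leqslant\eta(p+1,q)\leqslant\eta(p,q+1).
\end{aligned}
\end{equation}
So $\xi$ and $\eta$ are non-decreasing in both variables. By (\ref{eq:w}) and (\ref{eq:rhombus}),
\begin{equation}\label{eq:monotone}
\text{$\xi-\eta$ is non-decreasing in $p$ and non-increasing in $q$.}
\end{equation}
By (ii) and (iii), $\xi$ vanishes on a half-plane $p\ll0$ and is constant on a half-plane $p\gg0$, and similarly for $\eta$. In particular, $\varphi$ is non-negative and non-decreasing in both variables. For $p,q\gg0$ it agrees with an affine function, which we call $\varphi_\infty$.

The {\em cells} of a hive are the maximal closed convex polygons on which it is affine. There are finitely many, and one of them is the {\em zero cell} $\{\varphi=0\}$. A {\em wall} is a one-dimensional intersection of two cells. For a positive integer $N$, the dilation $z\mapsto N\varphi(z/N)$ is again a hive, and it is integral on $\Z^2$ if $\varphi$ is.

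\subsection{Cones of hives}
Orient the vertical edges upward, the horizontal edges leftward, and the diagonal edges up and to the left. The changes in the gradient of $\varphi$ around a lattice point add up to zero. The two components of this relation read:
\begin{enumerate}
\item[(V)] among the vertical and diagonal edges at each lattice point, the incoming weight equals the outgoing weight;
\item[(H)] among the horizontal and diagonal edges at each lattice point, the incoming weight equals the outgoing weight.
\end{enumerate}
Conversely, since the plane is simply connected, rational weights satisfying (V), (H), (i) and (ii) come from a unique hive, which depends linearly on them.

For a hive $\varphi_0$, let $\hive(\varphi_0)$ be the cone of hives whose honeycomb is contained in that of $\varphi_0$. These are the hives that are affine on each cell of $\varphi_0$, and they all vanish on the zero cell of $\varphi_0$.

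\begin{prop}\label{prop:universal}
Every pointed rational polyhedral cone $\Sigma$ is linearly isomorphic to $\hive(\varphi_0)$ for some hive $\varphi_0$.
\end{prop}

\begin{proof}
Using its facet functionals as coordinates, we write $\Sigma$ as the set of non-negative solutions of finitely many equations $\sum a_lx_l=\sum b_lx_l$ with $a_l,b_l\in\Z_{\geqslant0}$. Replace each variable by sufficiently many {\em low} and {\em high} copies, and equate each low copy with each high copy of the same variable. Rewrite the original equations using distinct low copies on the left and distinct high copies on the right. After numbering the low variables before the high ones, $\Sigma$ is the cone of non-negative solutions of a system
\begin{equation}\label{eq:system}
\sum_{l\in I_e}x_l=\sum_{l\in J_e}x_l,\qquad e=1,\dots,s,
\end{equation}
in which every element of $I_e$ is smaller than every element of $J_e$.

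For each variable $x_l$, we draw a path $\Lambda_l$ that comes in from the right at height $q=(s+1)l$ and runs to the left forever. It takes a diagonal step from $p=3e+1$ to $p=3e$ if $l\in I_e$, and from $p=3e$ to $p=3e-1$ if $l\in J_e$. All its other steps are horizontal. A path rises by at most $s$, so the paths are disjoint and are stacked in the order of their indices. Call the endpoints of the diagonal steps {\em marked}. Let $\Gamma$ consist of the paths and, for each $e$, of the vertical edges
\begin{itemize}
\item on $p=3e+1$, below the highest marked point;
\item on $p=3e$, between the lowest and the highest marked points;
\item on $p=3e-1$, above the lowest marked point.
\end{itemize}
A line with no marked point contributes no edges.

Consider weights supported on $\Gamma$. Condition (H) says exactly that the weight is a constant $x_l$ along each $\Lambda_l$. On the lines $p=3e\pm1$, condition (V) determines the vertical weights as sums of some of the $x_l$, and imposes no relation. Going up the line $p=3e$, the vertical weight starts at $0$, increases by $x_l$ for each $l\in I_e$, and then decreases by $x_l$ for each $l\in J_e$. It must end at $0$, which is the $e$th equation of (\ref{eq:system}). If this equation holds and the $x_l$ are non-negative, then so are all the intermediate weights.

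Hence the hives with honeycomb in $\Gamma$ form a cone isomorphic to $\Sigma$. This cone is $\hive(\varphi_0)$ for any $\varphi_0$ in its relative interior.
\end{proof}

\section{Sheaves on nodal curves}\label{sect:curves}

Here we prove Theorem~\ref{thm:existence}. We attach to a hive a bipartite graph, realize it by curves in $X$, and glue general line bundles on the components. Bounding the number of sections by orienting the dual graph is an idea that goes back to Beauville's study of theta divisors of nodal curves \cite[\S~2]{Bea77}.

\subsection{The graph of a hive}\label{ss:graph}
Let $\varphi$ be a hive that is integral on $\Z^2$, and let $m$ and $n$ be the maxima of $\xi$ and $\eta$. The graph has vertices $C_1,\dots,C_m$ and $D_1,\dots,D_n$. We refer to its edges as {\em nodes}. For each $(p,q)\in\Z^2$ and each $1\leqslant l\leqslant w(p,q)$, there is a node {\em in position $(p,q)$} joining
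\begin{equation}\label{eq:node}
C_{\xi(p,q)+l}\quad\text{to}\quad D_{\eta(p,q)+l}.
\end{equation}
For $1\leqslant i\leqslant m$ and $1\leqslant j\leqslant n$, define
\[
p_i(q)=\min\{p\mid \xi(p,q)\geqslant i\},\qquad q_j(p)=\min\{q\mid\eta(p,q)\geqslant j\}.
\]
These functions are non-increasing and are constant near $\pm\infty$. Put $\alpha_i=-p_i(-\infty)$ and $\beta_j=-q_j(-\infty)$.

Let $z=(p,q)\in\Z^2$. For $I\subset\{1,\dots,m\}$ and $J\subset\{1,\dots,n\}$, we say that the $C_i$ with $i\in I$ and the $D_j$ with $j\in J$ are {\em selected}, and we set
\[
\chi_z(I,J)=\sum_{i\in I}(\alpha_i+p)+\sum_{j\in J}(\beta_j+q)+\#\{\text{nodes with both ends selected}\}.
\]
An {\em orientation} assigns each node to one of its two ends. Given one, set
\begin{align*}
A_i&=\alpha_i+p+\#\{\text{nodes assigned to }C_i\},\\
B_j&=\beta_j+q+\#\{\text{nodes assigned to }D_j\}.
\end{align*}
Writing $x^+=\max(x,0)$, we have for all $I$, $J$ and all orientations
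\begin{equation}\label{eq:weak-duality}
\chi_z(I,J)\leqslant\sum_{i\in I}A_i+\sum_{j\in J}B_j\leqslant\sum_{i=1}^mA_i^++\sum_{j=1}^nB_j^+ .
\end{equation}

\begin{lem}\label{lem:minmax}
For every $z\in\Z^2$, there are sets $I$, $J$ and an orientation for which all three terms of (\ref{eq:weak-duality}) equal $\varphi(z)$.
\end{lem}

\begin{proof}
Write $z=(p_0,q_0)$. Take $I=\{1,\dots,\xi(z)\}$ and $J=\{1,\dots,\eta(z)\}$. Assign a node in position $(p,q)$ to its end $C_i$ if $p\geqslant p_0$, and to its end $D_j$ otherwise.

We first check that a node assigned to a selected vertex has both ends selected, so that the first inequality in (\ref{eq:weak-duality}) is an equality. Let the node join $C_i$ to $D_j$ in position $(p,q)$. By (\ref{eq:node}),
\[
\xi(p,q)<i\leqslant\xi(p,q+1)\qquad\text{and}\qquad i-j=(\xi-\eta)(p,q).
\]
Suppose $p\geqslant p_0$ and $i\in I$. Then $\xi(p,q)<\xi(z)$ forces $q<q_0$. So $i-j\geqslant\xi(z)-\eta(z)$ by (\ref{eq:monotone}), and $j\in J$. Suppose instead $p<p_0$ and $j\in J$. If $q<q_0$, then $i\leqslant\xi(p,q+1)\leqslant\xi(z)$. If $q\geqslant q_0$, then $i-j\leqslant\xi(z)-\eta(z)$ by (\ref{eq:monotone}). Either way, $i\in I$.

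Next we find the signs of $A_i$ and $B_j$. The vertex $D_j$ has a node in position $(p,q)$ exactly when $q_j(p+1)\leqslant q<q_j(p)$. It is therefore assigned $q_j(-\infty)-q_j(p_0)$ nodes, and $B_j=q_0-q_j(p_0)$. Thus
\begin{equation}\label{eq:sign-B}
B_j\geqslant0\ \text{ for } j\in J,\qquad B_j\leqslant-1\ \text{ for } j\notin J.
\end{equation}
Similarly, $C_i$ has a node in position $(p,q)$ exactly when $p_i(q+1)\leqslant p<p_i(q)$, so
\[
A_i=p_0-p_i(-\infty)+\#\{p\geqslant p_0\mid p_i(+\infty)\leqslant p<p_i(-\infty)\}.
\]
If $i\in I$, then $p_i(+\infty)\leqslant p_i(q_0)\leqslant p_0$, which gives $A_i\geqslant0$. If $i\notin I$, then $p_i(-\infty)\geqslant p_i(q_0)>p_0$, which gives $A_i\leqslant0$. So the second inequality in (\ref{eq:weak-duality}) is an equality as well.

The common value of the three terms is then $\mu(z):=\max_{I',J'}\chi_z(I',J')$, and it remains to show that $\mu=\varphi$. By (\ref{eq:sign-B}), the same sets and the same orientation give equalities at $z+(0,1)$. Hence
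\[
\mu(z+(0,1))-\mu(z)=\#J=\eta(z).
\]
The definition of $\mu$ is symmetric in the two coordinates, so $\mu(z+(1,0))-\mu(z)=\xi(z)$ too. Thus $\mu-\varphi$ is constant. For $p_0,q_0\ll0$, the sets $I$ and $J$ are empty and both functions vanish.
\end{proof}

\subsection{Existence of sheaves}\label{ss:pi}
Let $X$ have a grading of rank $\rho\geqslant2$, so that $\dim X\geqslant2$. Let $S\subset X$ be a smooth surface cut out by members of a very ample linear system. By the Hodge index theorem, the $L_i|_S$ are numerically independent. Very ample classes span $N^1(S)_\Q$, so we can choose very ample divisors $C$ and $D$ on $S$ such that the first two columns of
\[
\pi=\begin{pmatrix}L_1\cdot C&\cdots&L_\rho\cdot C\\ L_1\cdot D&\cdots&L_\rho\cdot D\end{pmatrix}
\]
are independent. Each $L_i|_S$ is nef and numerically non-trivial, so all entries are positive. We fix this map $\pi$ from now on.

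\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Multiplying $\varphi$ by an integer, we may assume that it is integral on $\Z^2$. Let $\ell$ be the number of its diagonal edges of non-zero weight, and choose an integer $d>\ell$. We apply \S~\ref{ss:graph} to the dilated hive $\varphi'(z)=d\,\varphi(z/d)$. It has $d\ell$ diagonal edges of non-zero weight, so two vertices of its graph are joined by at most $d\ell$ nodes.

Represent the vertices by general curves $C_i\in|dC|$ and $D_j\in|dD|$. They are smooth and irreducible, and their union has normal crossings. As $C_i\cdot D_j\geqslant d^2>d\ell$, we can represent the nodes joining $C_i$ to $D_j$ by distinct points of $C_i\cap D_j$. The other intersection points play no role.

Choose a line bundle $M_i$ on $C_i$ whose twist down by all the nodes on $C_i$ has Euler characteristic $\alpha_i$. Choose $M'_j$ on $D_j$ in the same way, using $\beta_j$. A general line bundle of any given degree on a smooth curve has $h^0=\chi^+$. As $k$ is uncountable, we can arrange that this equality holds for every line bundle obtained from some $M_i$ or $M'_j$ by twisting by any $t\in\Z^\rho$ and down by any set of nodes. Trivialize the fibers at the nodes. Given scalars $a_\nu,b_\nu$ for each node $\nu$, define
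\[
F=\ker\Big(\bigoplus_iM_i\oplus\bigoplus_jM'_j\longrightarrow\bigoplus_\nu k_\nu\Big),
\]
where the component at a node $\nu\in C_i\cap D_j$ sends $(s,s')$ to $a_\nu s_i(\nu)+b_\nu s'_j(\nu)$.

Fix $t$ and put $z=(p,q)=d\,\pi(t)$. Twisting by $t$ raises degrees by $p$ on each $C_i$ and by $q$ on each $D_j$. Given $I$ and $J$, consider the sections of $F(t)$ whose components on the unselected curves are zero. They are cut out by one linear condition for each node on a selected curve, so $h^0(F(t))\geqslant\chi_z(I,J)$. By Lemma~\ref{lem:minmax}, $h^0(F(t))\geqslant\varphi'(z)$ for all values of the scalars.

Now take the orientation given by the lemma. Set $(a_\nu,b_\nu)=(0,1)$ if $\nu$ is assigned to its end $C_i$, and $(a_\nu,b_\nu)=(1,0)$ otherwise. Then $F(t)$ is a direct sum of line bundles on the components, with Euler characteristics $A_i$ and $B_j$. Hence
\[
h^0(F(t))=\sum A_i^++\sum B_j^+=\varphi'(z)=d\,\varphi(\pi(t))
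\]
for these scalars. The space $H^0(F(t))$ is the kernel of a matrix that depends linearly on the scalars, so the equality holds on a non-empty open set of scalars. Any point in the intersection of these countably many open sets gives the required sheaf.
\end{proof}

\section{Vector bundles on the quadric surface}\label{sect:bundles}

In this section, $X=\bp^1\times\bp^1$. We turn a one-dimensional sheaf into a vector bundle while keeping control of the cohomology of every twist.

The tool is the following criterion for a {\em Gaeta resolution}. Such resolutions were used on Hirzebruch surfaces by Coskun and Huizenga \cite{CosHui18}. The statement below is a special case of \cite[Proposition~1.1]{GolLin22}.

\begin{prop}\label{prop:gaeta}
Let $G$ be a torsion-free sheaf on $X$. Suppose that $H^i(G)=0$ for $i\neq0$, and that $G(-1,0)$, $G(0,-1)$ and $G(-1,-1)$ have cohomology only in degree $1$. Then there is an exact sequence
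\[
0\to\oo(-1,-1)^{n_1}\to\oo(-1,0)^{n_2}\oplus\oo(0,-1)^{n_3}\oplus\oo^{n_4}\to G\to0,
\]
where necessarily $n_4=h^0(G)$.
\end{prop}

\begin{prop}\label{prop:extension}
Let $F$ be a sheaf on $X$ of dimension at most one with $H^0(F)=0$, and let $r=-\chi(F(-1,-1))$. There is a vector bundle $E$ with $\chi(E(a,b))=rab+\chi(F(a,b))$ such that:
\begin{enumerate}[(a)]
\item if $a,b\geqslant0$, then $h^0(E(a,b))=rab+h^0(F(a,b))$ and $h^2(E(a,b))=0$;
\item if $a,b<0$, then $E(a,b)$ has cohomology only in degree $2$;
\item in the remaining cases, $E(a,b)$ has cohomology only in degree $1$.
\end{enumerate}
\end{prop}

\begin{proof}
The hypothesis implies that $F$ has no zero-dimensional subsheaf and that $H^0(F(a,b))=0$ for $a,b\leqslant0$. By Serre duality, $\Ext^1(F,\oo(-1,-1))\cong H^1(F(-1,-1))^*$ has dimension $r$. Form the universal extension
\begin{equation}\label{eq:extension}
0\to\oo(-1,-1)^r\to E\to F\to0.
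\end{equation}
The sheaf $F'=\lExt^1(F,\oo(-1,-1))$ satisfies $H^1(F'(-1,-1))\cong H^0(F)^*=0$. So it is $0$-regular with respect to $\oo(1,1)$, and hence globally generated. The dual of (\ref{eq:extension}) presents $\lExt^1(E,\oo(-1,-1))$ as the cokernel of the evaluation map of $F'$, so this sheaf vanishes. Since $\lExt^2(F,\oo)=0$ as well, $E$ is locally free.

Sequence (\ref{eq:extension}) gives the Euler characteristic and part (a). It also gives $H^2(E(a,b))=0$ whenever $a\geqslant0$ or $b\geqslant0$.

By universality, the map $H^1(F(-1,-1))\to H^2(\oo(-2,-2))^r$ is bijective, so $E(-1,-1)$ has no cohomology. The bundles $E$, $E(-1,0)$ and $E(0,-1)$ have the same cohomology as the corresponding twists of $F$, which lies in degree $1$. By Serre duality, Proposition~\ref{prop:gaeta} applies to $G=E^*(-1,-1)$, with $n_4=0$. Dualizing the resolution and twisting, we obtain
\[
0\to E\to\oo(0,-1)^{n_2}\oplus\oo(-1,0)^{n_3}\to\oo^{n_1}\to0.
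\]
Hence $H^0(E(a,b))=0$ if $a<0$ or $b<0$, and $H^1(E(a,b))=0$ if both are negative. This proves (b) and (c).
\end{proof}

\section{Faces of the cones}\label{sect:faces}

We now show that the tables constructed above form faces. The inequalities that cut out these faces come first. We then prove the main theorems, granting Proposition~\ref{prop:rigidity} until \S~\ref{sect:rigidity}.

\subsection{Inequalities for global sections}
Let $e_1,\dots,e_\rho$ be the standard basis of $\Z^\rho$. A {\em test} is one of the following linear functionals on functions $g\colon\Z^\rho\to\Q$:
\begin{align}
&g(t-e_i)-2g(t)+g(t+e_i), &&t\in\Z^\rho,\ 1\leqslant i\leqslant\rho;\label{eq:test1}\\
&g(t+ae_1+be_2)-P^g_t(a,b), &&t\in\Z^\rho,\ a,b\in\Z,\ ab\leqslant0.\label{eq:test2}
\end{align}
Here $P^g_t$ is the polynomial of degree at most one in each of $a$ and $b$ that agrees with $g(t+ae_1+be_2)$ for $a,b\in\{0,1\}$. A test involves at most five lattice points. It vanishes on {\em multi-affine} functions, that is, on polynomials of degree at most one in each variable.

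\begin{lem}\label{lem:tests}
Let $F$ be a coherent sheaf on $X$. Assume that $\dim F\leqslant1$ or that $X=\bp^1\times\bp^1$. Then every test is non-negative on $g(t)=h^0(F(t))$.
\end{lem}

\begin{proof}
In either case, each $L_i$ has two sections with no common zero on the support of $F$. They give exact sequences
\[
0\to F(t-e_i)\to F(t)^{2}\to F(t+e_i)\to0,
\]
and taking sections shows that (\ref{eq:test1}) is non-negative.

For (\ref{eq:test2}), we may assume that $t=0$ and, by symmetry, that $a=-m\leqslant0\leqslant b$. The pencils of $L_1$ and $L_2$ map the scheme-theoretic support of $F$ to $\bp^1\times\bp^1$. Pushing forward, we may assume that $X=\bp^1\times\bp^1$.

For $i=0,1$, let $G_i$ be the direct image of $F(i,0)$ on the second factor, and let $W_i\subset G_i$ be the image of $H^0(G_i(1))\otimes\oo(-1)$. If we split $G_i$ into its torsion and line bundles, then $W_i$ is the sum of the torsion and the summands of degree at least $-1$. So $h^0(W_i(b))$ is affine in $b\geqslant0$, and it equals $g(i,b)$ for $b=0,1$. In other words,
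\[
h^0(W_i(b))=P^g_0(i,b)\qquad\text{for } b\geqslant0.
\]
The exact sequence $0\to\oo(-m,0)\to\oo^{m+1}\to\oo(1,0)^m\to0$ identifies $H^0(F(-m,b))$ with the kernel of
\[
H^0(G_0(b))^{m+1}\to H^0(G_1(b))^m.
\]
This map is induced by morphisms $G_0\to G_1$, and any such morphism sends $W_0$ into $W_1$. Therefore
\[
g(-m,b)\geqslant(m+1)P^g_0(0,b)-mP^g_0(1,b)=P^g_0(-m,b).\qedhere
\]
\end{proof}

\subsection{The rigidity statement}
Fix a hive $\varphi_0$ and a domain $\Omega$ of one of the following two kinds.
\begin{enumerate}
\item[(A)] $\Omega=\R^\rho$.
\item[(B)] $\rho=2$ and $\Omega=\R^2_{\geqslant0}$. Here we require that $\varphi_0$ vanishes near the origin and that each of its walls meets the interior of $\pi(\Omega)$.
\end{enumerate}
The requirements in (B) can always be met by translating $\varphi_0$ by $\pi(M,M)$ for a large integer $M$, which does not change the isomorphism type of $\hive(\varphi_0)$.

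Given a positive integer $N$, we write
\[
\widehat\varphi(t)=N\varphi(\pi(t)/N),\qquad\widehat\varphi_\infty(t)=N\varphi_\infty(\pi(t)/N)
\]
for $\varphi\in\hive(\varphi_0)$. Each cell $R$ of $\varphi_0$ gives a {\em chamber} $\Omega\cap\pi^{-1}(NR)$, on which all the functions $\widehat\varphi$ are affine. The zero cell gives the {\em zero chamber}. We only consider tests whose points lie in $\Omega$, and we call a test {\em local} if its points lie in a single chamber.

\begin{prop}\label{prop:rigidity}
Let $N$ be sufficiently large and divisible. Suppose that a function $g\colon\Omega\cap\Z^\rho\to\Q$ vanishes on the zero chamber, that all tests are non-negative on $g$, and that all local tests vanish on $g$. Then $g=\widehat\varphi$ for a unique $\varphi\in\hive(\varphi_0)$.
\end{prop}

\subsection{Coherent sheaves}

\begin{proof}[Proof of Theorem~\ref{thm:sheaves}]
By Proposition~\ref{prop:universal}, it is enough to realize $\hive(\varphi_0)$ as a face. Choose $N$ as in Proposition~\ref{prop:rigidity}, in case (A). For $\varphi\in\hive(\varphi_0)$, let $T(\varphi)$ be the table with rows
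\[
T^0=\widehat\varphi,\qquad T^1=\widehat\varphi-\widehat\varphi_\infty,\qquad T^i=0\ \text{ for } i\geqslant2.
\]
The map $T$ is linear and injective.

Suppose that $\dim F\leqslant1$ and that $h^0(F(t))=\widehat\varphi(t)$ for all $t$. By Serre vanishing, the affine functions $\chi(F(t))$ and $\widehat\varphi_\infty(t)$ agree far out on every line in the direction $(1,\dots,1)$, so they are equal. Hence $\gamma(F)=T(\varphi)$. Theorem~\ref{thm:existence}, applied to the dilations by $N$, now shows that $T(\hive(\varphi_0))\subset\cone(X)$.

Let $T(\varphi)=\sum c_l\gamma(F_l)$ with $c_l>0$, and put $g_l(t)=h^0(F_l(t))$. Since $0\leqslant c_lg_l\leqslant\widehat\varphi$, the function $g_l$ vanishes on the zero chamber. It also grows at most linearly in the ample direction, so $\dim F_l\leqslant1$. By Lemma~\ref{lem:tests}, all tests are non-negative on each $g_l$. The local tests vanish on $\sum c_lg_l=\widehat\varphi$, so they vanish on each $g_l$. By Proposition~\ref{prop:rigidity} and the previous paragraph, $\gamma(F_l)\in T(\hive(\varphi_0))$. So this cone is a face.
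\end{proof}

\subsection{Vector bundles}

\begin{proof}[Proof of Theorem~\ref{thm:bundles}]
Again it is enough to realize $\hive(\varphi_0)$. Translate $\varphi_0$ so that we are in case (B). Choose $N$ as in Proposition~\ref{prop:rigidity}, and so large that the zero chamber contains $(1,1)$. For $\varphi\in\hive(\varphi_0)$, put
\[
r=-\widehat\varphi_\infty(-1,-1),\qquad\chi(a,b)=rab+\widehat\varphi_\infty(a,b).
\]
Let $U(\varphi)$ be the table whose entries $(U^0,U^1,U^2)$ at $(a,b)$ are
\[
\begin{cases}
(rab+\widehat\varphi,\ \widehat\varphi-\widehat\varphi_\infty,\ 0)&\text{if } a,b\geqslant0,\\
(0,\ 0,\ \chi)&\text{if } a,b<0,\\
(0,\ -\chi,\ 0)&\text{otherwise.}
\end{cases}
\]
The map $U$ is linear, and it is injective by the uniqueness in Proposition~\ref{prop:rigidity}. As in the previous proof, a multiple of $T(\varphi)$ is the table of a sheaf $F$ of dimension at most one. We have $H^0(F)=0$ because $\varphi(0)=0$. Proposition~\ref{prop:extension} gives a vector bundle whose table is the same multiple of $U(\varphi)$. Thus $U(\hive(\varphi_0))\subset\cvb(\bp^1\times\bp^1)$.

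Let $E$ be a bundle that occurs with positive coefficient in a decomposition of $U(\varphi)$. Then $\gamma(E)$ vanishes wherever $U(\varphi)$ does. Put $f(a,b)=h^0(E(a,b))$ for $a,b\geqslant0$. The row $U^0$ is multi-affine on each chamber. So Lemma~\ref{lem:tests} shows, as before, that all tests are non-negative on $f$ and that the local ones vanish.

If $(a,b)$ is a lattice point of the zero chamber, then the rectangle $[0,a]\times[0,b]$ lies in that chamber, because $\varphi_0\circ\pi$ is non-negative and non-decreasing. On this rectangle, $f$ is multi-affine and vanishes along the two axes. Hence $f(a,b)=r'ab$ on the zero chamber, where $r'=f(1,1)$. Applying Proposition~\ref{prop:rigidity} to $f-r'ab$, we find $\psi\in\hive(\varphi_0)$ with
\[
f(a,b)=r'ab+\widehat\psi(a,b)\qquad\text{for all } a,b\geqslant0.
\]
By Serre vanishing, $\chi(E(a,b))=r'ab+\widehat\psi_\infty(a,b)$. All entries of $U(\varphi)$ at $(-1,-1)$ are zero, so $\chi(E(-1,-1))=0$ and $r'=-\widehat\psi_\infty(-1,-1)$. The function $f$, the Euler characteristic and the vanishing inherited from $U(\varphi)$ determine the table of $E$, and they give $\gamma(E)=U(\psi)$. So $U(\hive(\varphi_0))$ is a face.
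\end{proof}

\begin{exmp}
For $m,n\geqslant1$, consider the hive
\[
\varphi_0(p,q)=\max_{0\leqslant i\leqslant m,\ 0\leqslant j\leqslant n}\big(ip+jq-i^2+ij-j^2\big).
\]
Its honeycomb is connected and trivalent, with $(m-1)(n-1)$ hexagons. Conditions (V) and (H) force all weights on it to be equal, so $\hive(\varphi_0)$ is a ray. It therefore gives an extremal ray of $\cvb(\bp^1\times\bp^1)$. The bundles on this ray do not have natural cohomology, and on the positive quadrant their function $h^1$ is made of $(m+1)(n+1)$ different affine pieces. By contrast, each row of an extremal table of bundles on projective space is a single polynomial on its support.
\end{exmp}

\subsection{Chain decompositions}

\begin{proof}[Proof of Corollary~\ref{cor:no-chains}]
Let $\Sigma$ be the cone of non-negative rational $3\times3$ matrices of the form $(x_i+y_j)$. It is generated by the indicator matrices $R_1,R_2,R_3$ of the rows and $K_1,K_2,K_3$ of the columns, and
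\begin{equation}\label{eq:relation}
R_1+R_2+R_3=K_1+K_2+K_3.
\end{equation}
Any two of the six generators span a two-dimensional face, which is cut out by the vanishing of the entries outside their supports.

Realize $\Sigma$ as a face of $\cone$, and suppose that there is a partial order as in the statement. The sum of two generators has only one expression in terms of extremal rays, so any two generators are comparable. The two sides of (\ref{eq:relation}) are then different chain decompositions of the same table, which is a contradiction.
\end{proof}

\begin{rem}
Allowing infinite series, as in \cite{ES10a}, does not help. A test involves finitely many entries, so the proofs of both theorems apply to each term of a pointwise convergent series with positive coefficients. If the sum lies in one of our faces, then so does every term, and the proof of the corollary is unchanged.
\end{rem}

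\section{Rigidity}\label{sect:rigidity}

It remains to prove Proposition~\ref{prop:rigidity}. The tests (\ref{eq:test1}) control $g$ well inside a chamber, but not near its sharp corners. The tests (\ref{eq:test2}) reach those corners because all walls have negative slope in the $(e_1,e_2)$-plane.

\subsection{Shape of the chambers}
For a cell $R$ of $\varphi_0$, let $K_R=\Omega\cap\pi^{-1}(R)$. This is a convex polyhedron with non-empty interior that does not depend on $N$, and the chamber of $R$ is $NK_R$.

\begin{lem}\label{lem:shape}
There is an $\epsilon>0$ with the following property. If $R$ is not the zero cell and $x\in K_R$, then there are real numbers $a,b$ with $ab<0$ and $|a|,|b|\geqslant\epsilon$ such that
\[
x+ae_1+be_2+[-\epsilon,\epsilon]^\rho\subset K_R.
\]
\end{lem}

\begin{proof}
There are finitely many cells, so we may fix $R$. In case (A), $K_R$ is invariant under $\ker\pi$, which is complementary to $\R e_1+\R e_2$. So we may assume that $\rho=2$. Since $\pi$ has positive entries, each edge of the polygon $K_R$ either has finite negative slope or, in case (B), lies on a coordinate axis. In case (B), $K_R$ does not contain the origin.

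For each $x\in K_R$, there is an interior point $y$ such that the two coordinates of $y-x$ have strictly opposite signs. This is clear if $x$ is an interior point of $K_R$, or lies in the relative interior of an edge on an axis. Otherwise $x$ lies on an edge of negative slope, and we move along that edge and then slightly into the interior. The same $y$ works for all points near $x$. By compactness, one $\epsilon$ works for all $x$ in a bounded part of $K_R$.

Suppose that $K_R$ is unbounded. In case (A), it has an unbounded edge, whose direction $\delta$ has negative slope and satisfies $K_R+\delta\subset K_R$. Fix an interior point $y_0$. For any $x$, we can take $y=y_0+s\delta$ with $s\gg0$, and $\epsilon$ is independent of $x$. In case (B), the walls meet $\Omega$ in bounded sets, so $K_R$ contains all of $\Omega$ outside a bounded set. If $x$ is far from the origin, we can take $y=x+(2,-2)$ or $y=x+(-2,2)$, with $\epsilon=1$.
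\end{proof}

\subsection{Recovering the hive}

\begin{proof}[Proof of Proposition~\ref{prop:rigidity}]
We assume that $N\epsilon\geqslant3$, and impose further conditions on $N$ in the second step.

\emph{Step 1: on the lattice points of each chamber $NK_R$, the function $g$ agrees with a multi-affine polynomial $P_R$.}
For the zero cell, take $P_R=0$. For any other cell, call a lattice point $t$ {\em deep} if $t+[-2,2]^\rho\subset NK_R$. Two deep points can be joined by a lattice path with unit steps that stays within distance $1$, in the maximum norm, of the segment between them. By convexity, the box $t'+\{-1,0,1\}^\rho$ lies in the chamber for each point $t'$ of the path. The local tests (\ref{eq:test1}) show that $g$ is multi-affine on each of these boxes. Consecutive boxes share the vertices of a unit cube, so their polynomials coincide. We obtain a single polynomial $P_R$ that agrees with $g$ on the box around every deep point.

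Now let $s$ be any lattice point of the chamber. Apply Lemma~\ref{lem:shape} to $s/N$, multiply by $N$, and round the first two coordinates. This gives a deep point $t$ with $s=t+ae_1+be_2$ and $ab\leqslant0$. The corresponding test (\ref{eq:test2}) is local, so
\[
g(s)=P^g_t(a,b)=P_R(s).
\]

\emph{Step 2: comparison across a wall.}
Let the cells $R$ and $R'$ share a wall on the line $\lambda=c$, where $\lambda\in\{p,q,p+q\}$ and $c\in\Z$, with $R'$ on the side $\lambda\geqslant c$. The linear form $\lambda\circ\pi$ has positive integer coefficients. If $N$ is divisible by the first of them, then the hyperplane
\[
\Pi=\{\lambda(\pi(t))=Nc\}
\]
contains a lattice point. So $\Pi\cap\Z^\rho$ is a translate of a lattice of rank $\rho-1$ that is independent of $N$. There is a ball centered on $\Pi$, of radius proportional to $N$, whose two closed halves lie in the chambers of $R$ and $R'$. For $N$ large, the concentric ball of half the radius contains a grid in $\Pi\cap\Z^\rho$ with $\rho+1$ points in each of $\rho-1$ independent directions.

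By Step 1, the polynomial $P_{R'}-P_R$ vanishes on this grid. It has degree at most $\rho$, so it vanishes on $\Pi$ and is divisible by $\lambda\circ\pi-Nc$. Since $\lambda\circ\pi$ involves every variable and $P_{R'}-P_R$ is multi-affine, the quotient is a constant:
\begin{equation}\label{eq:jump}
P_{R'}-P_R=w\cdot(\lambda\circ\pi-Nc),\qquad w\in\Q.
\end{equation}
At a point of the grid, the test (\ref{eq:test1}) in the direction $e_1$ takes the value $w\,\lambda(\pi(e_1))$. Hence $w\geqslant0$.

\emph{Step 3: conclusion.}
Every cell is reached from the zero cell by crossing walls. By (\ref{eq:jump}), we can write $P_R(t)=NA_R(\pi(t)/N)$ for rational affine functions $A_R$ on $\R^2$, and $A_{R'}-A_R=w\cdot(\lambda-c)$ across each wall. So the $A_R$ glue to a continuous function $\varphi$. It vanishes on the zero cell, and its weights are non-negative and supported on the honeycomb of $\varphi_0$. Thus $\varphi\in\hive(\varphi_0)$ and $g=\widehat\varphi$. Finally, each chamber contains the vertices of a unit lattice cube when $N$ is large, so $g$ determines every $A_R$, and $\varphi$ is unique.
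\end{proof}

\end{document}
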